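\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\wt}{wt}

\title{Construction of Optimal Squaring Algorithms for Extension Fields and Polynomial Quotient Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiplication in an extension of degree $n$ of a sufficiently large
field takes exactly $2n-1$ nonscalar operations, by a theorem from
1977. The corresponding number for squaring has remained undetermined,
and the known formulas save at most one operation. We show that it is
exactly $\lfloor (3n-1)/2\rfloor$ over every finite field of odd order
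$q\geq 4n-3$. More generally, we find the exact cost of squaring modulo
an arbitrary polynomial over such fields, and over the real, complex
and $p$-adic numbers. For large odd $q$, we also show that squaring in
$\Fqn$ costs $(3/2+O(1/\log q))n$ operations, uniformly in $n$.
\end{abstract}

\section{Introduction}

Consider the algebra $A=F[x]/(P)$, where $F$ is a field and $P$ is a
polynomial of degree $n$. When $F=\Fq$ and $P$ is irreducible, $A$ is
the field $\Fqn$. Arithmetic in $A$ is carried out on coefficients in
$F$. Its classical cost measure counts only the nonscalar operations,
so that additions and multiplications by constants are free.

For multiplication, this cost is known. It is at least $2n-k$, where
$k$ is the number of distinct irreducible factors of $P$, and equality
holds when $F$ has at least $2n-2$ elements~\cite{w,fz,as}. For $k=1$,
an optimal algorithm evaluates both factors at $2n-1$ points,
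multiplies the values, interpolates, and reduces modulo $P$.

Squaring accounts for most of the steps of an exponentiation, and
special formulas have been designed for it~\cite{ch,dosd}. The
oldest one squares a complex number $a_0+a_1i$ using the two products
$(a_0-a_1)(a_0+a_1)$ and $a_0a_1$. Used as one step of a tower of
fields, it gives $2n-2$ products for even $n$. To our knowledge, no
larger saving was known for extension fields of odd characteristic, and
the exact cost was not known for any $n\geq 3$.

Our goal is to determine this cost. We show that $\lfloor n/2\rfloor$
of the $2n-1$ products can be saved, and that no algorithm saves more.
Table~\ref{tab} compares the counts for some small degrees.

\begin{table}[ht]
\caption{Nonscalar operations in $\Fqn$, for odd $q\geq 4n-3$.}
\label{tab}
\centering
\begin{tabular}{l|cccccc}
$n$ & 2 & 3 & 4 & 5 & 6 & 12\\
\hline
Multiplication (exact) & 3 & 5 & 7 & 9 & 11 & 23\\
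Squaring (earlier upper bound) & 2 & 5 & 6 & 9 & 10 & 22\\
Squaring (exact, this paper) & 2 & 4 & 5 & 7 & 8 & 17
\end{tabular}
\end{table}

The model of computation is the following.

\begin{defin}
\label{def}
Let $A$ be a commutative $F$-algebra with basis $e_1,\ldots,e_n$, and
let $a_1,\ldots,a_n$ be indeterminates.
\begin{enumerate}
\item The \emph{squaring complexity} $S(A)$ is the least number of
multiplications and divisions in a straight-line program in
$F(a_1,\ldots,a_n)$ that computes the $n$ coordinates of
$(\sum_i a_ie_i)^2$. Constants from $F$ and $F$-linear combinations
are not counted.
\item A \emph{quadratic algorithm of length $N$} consists of linear
forms $u_i,v_i$ on $A$ and elements $w_i\in A$ such that
\begin{equation}
\label{quad}
a^2=\sum_{i=1}^N u_i(a)\,v_i(a)\,w_i\quad\text{for all } a\in A.
\end{equation}
\end{enumerate}
\end{defin}

A quadratic algorithm of length $N$ shows that $S(A)\leq N$.
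Conversely, by Strassen's elimination of divisions, there is a
quadratic algorithm of length $S(A)$ whenever $F$ is
infinite~\cite{st},~\cite[Sections 7.1 and 14.1]{bcs}.

Section~\ref{construction} presents the algorithm and the lemma behind
the lower bound. Section~\ref{optimal} proves optimality for every
modulus $P$, and then treats extensions of arbitrary degree of a fixed
finite field. Throughout, the characteristic of $F$ is not 2.

\section{Algorithm Construction}
\label{construction}

The polynomial $a(x)^2$ has $2n-1$ linearly independent coefficients,
so computing it in full allows no saving. However, we may subtract any
multiple of $P$ from it. We will choose the multiple so that about a
quarter of the interpolation values become zero, while each remaining
value is still a single product.

Let $P\in F[x]$ have degree $n\geq 1$, and let $m=\lfloor n/2\rfloor$.
Suppose that we have a constant $c\in F^*$, distinct points
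$t_1,\ldots,t_{2n-1}\in F$, and elements $y_1,\ldots,y_{2n-1}\in F$
such that
\begin{equation}
\label{points}
cP(t_j)=y_j^2\ \text{ for all } j,\qquad y_j\neq 0\ \text{ for } j\leq m.
\end{equation}
Given $a(x)$ of degree less than $n$, let $b(x)$ be the unique
polynomial of degree less than $m$ satisfying
\begin{equation}
\label{defb}
y_j\,b(t_j)=a(t_j),\qquad 1\leq j\leq m
\end{equation}
(so $b=0$ if $m=0$). The polynomial $b$ depends linearly on $a$. Hence,
for $m<j\leq 2n-1$, we obtain linear forms
\begin{equation}
\label{forms}
u_j(a)=a(t_j)-y_jb(t_j),\quad v_j(a)=a(t_j)+y_jb(t_j).
\end{equation}
Finally, let
\begin{equation}
\label{lagrange}
w_j=\prod_{i\neq j}\frac{x-t_i}{t_j-t_i}\ \bmod P,
\end{equation}
where $i$ ranges over $1,\ldots,2n-1$.

\begin{lemma}
\label{lalg}
If (\ref{points}) holds, then (\ref{forms}) and (\ref{lagrange}) define
a quadratic algorithm for $F[x]/(P)$ of length
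$\lfloor (3n-1)/2\rfloor$.
\end{lemma}

\begin{IEEEproof}
Let $r=a^2-cPb^2$. Then $r\equiv a^2 \pmod P$. Also
$\deg r\leq 2n-2$, because $n+2(m-1)\leq 2n-2$. By~(\ref{points}), for
every $j$,
\[
r(t_j)=\bigl(a(t_j)-y_jb(t_j)\bigr)\bigl(a(t_j)+y_jb(t_j)\bigr).
\]
This is zero for $j\leq m$ by~(\ref{defb}), and it equals
$u_j(a)v_j(a)$ for $j>m$. Lagrange interpolation of $r$, followed by
reduction modulo $P$, gives
\[
a^2\equiv\sum_{j=m+1}^{2n-1}u_j(a)v_j(a)w_j \pmod P.
\]
The number of terms is
$2n-1-\lfloor n/2\rfloor=\lfloor (3n-1)/2\rfloor$.
\end{IEEEproof}

\begin{ex}
\label{excubic}
Take $F=\mathbb{Q}$, $P=x^3-x+1$ and $c=1$. At the points
$0,1,-1,3,5$, the values of $P$ are $1,1,1,5^2,11^2$. For
$a=a_0+a_1x+a_2x^2$ and $t_1=0$, $y_1=1$, we get $b=a_0$ and
$r=a^2-a_0^2P$, so $r(0)=0$. The values of $r$ at $1$, $-1$ and $3$ are
\begin{align*}
m_1&=(a_1+a_2)(2a_0+a_1+a_2),\\
m_2&=(a_2-a_1)(2a_0-a_1+a_2),\\
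m_3&=(-4a_0+3a_1+9a_2)(6a_0+3a_1+9a_2).
\end{align*}
In place of $r(5)$, it is simpler here to use the coefficient of $x^4$
in $r$, which is $m_4=a_2^2$. Modulo $P$, we find
\begin{align*}
a^2\equiv{}&\frac{6m_1+3m_2-m_3+72m_4}{24}\\
&+\Bigl(\frac{m_1-m_2}{2}-m_4\Bigr)x+\frac{m_1+m_2}{2}\,x^2.
\end{align*}
Thus four products suffice to square in this cubic field.
\end{ex}

For the lower bound, we will attach a linear code to an algorithm, as
was done for bilinear algorithms in~\cite{bd,lw}. The next lemma is the
statement about codes that we need. We write $\wt(z)$ for the Hamming
weight of $z$.

\begin{lemma}
\label{lcode}
Let $F$ be infinite and let $Z\subseteq F^N$ be a linear code of
dimension $n$. Let $p_1,\ldots,p_k$, $k\geq 1$, be nonzero linear forms
on $Z$, and let $n_1,\ldots,n_k$ be positive integers. Suppose that
\begin{equation}
\label{hyp}
2\wt(z)\geq\sum_{j:\,p_j(z)\neq 0}n_j\quad\text{for all } z\in Z.
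\end{equation}
Then
\begin{equation}
\label{red}
N-n\geq\sum_{j=1}^k\left\lfloor\frac{n_j-1}{2}\right\rfloor.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Regard each of the $N$ coordinates as a linear form on $Z$. If one of
them is identically zero, delete it. If one of them is nonzero and is
not proportional to any $p_j$, replace $Z$ by its kernel and delete
that coordinate. The second operation lowers both $N$ and $n$ by one,
and every $p_j$ remains nonzero on the kernel. Both operations
preserve~(\ref{hyp}), and neither increases $N-n$. Repeating them, we
may assume that every coordinate is a nonzero multiple of some $p_j$.

Let $\pi_1,\ldots,\pi_\ell$ represent the forms $p_j$ up to
proportionality. For $1\leq i\leq\ell$, let $J_i$ be the set of $j$
with $p_j$ proportional to $\pi_i$, and let $\mu_i\geq 0$ be the number
of coordinates proportional to $\pi_i$. Define the integers
\[
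s_i=\sum_{j\in J_i}\left\lfloor\frac{n_j-1}{2}\right\rfloor,
\qquad d_i=\mu_i-s_i.
\]
Since $N=\sum_i\mu_i$, inequality~(\ref{red}) is equivalent to
$\sum_i d_i\geq n$.

For $z\in Z$, let $Y(z)=\{i:\pi_i(z)\neq 0\}$. Then
$\wt(z)=\sum_{i\in Y(z)}\mu_i$. Each $J_i$ is nonempty, so
$\sum_{j\in J_i}n_j\geq 2s_i+1$. Therefore~(\ref{hyp}) implies
\begin{equation}
\label{half}
\sum_{i\in Y(z)}d_i\geq\frac{|Y(z)|}{2}.
\end{equation}

Call $i$ \emph{good} if $d_i\geq 1$, and let $E$ be the set of the
remaining indices, for which $d_i\leq 0$. If $z\neq 0$, then $Y(z)$ is
nonempty, and by~(\ref{half}) it contains a good index. Hence the forms
$\pi_i$ with $i$ good span the dual space of $Z$. After renumbering,
the indices $1,\ldots,n$ are good and $\pi_1,\ldots,\pi_n$ form a basis
of that space. Let $z_1,\ldots,z_n\in Z$ be the dual basis.

For each $i\in E$, choose $\beta(i)\in\{1,\ldots,n\}$ with
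$\pi_i(z_{\beta(i)})\neq 0$, and put $B=\beta(E)$. The sets $B$ and $E$
are disjoint, and $|B|\leq|E|$. Every $\pi_i$ with $i\in B\cup E$ is
nonzero on the span of $\{z_h:h\in B\}$. As $F$ is infinite, this span
contains a vector $z$ at which none of these forms vanishes (take $z=0$
if $E$ is empty). For this vector,
\[
Y(z)\supseteq B\cup E,\qquad Y(z)\cap\{1,\ldots,n\}=B.
\]
By~(\ref{half}), the indices in $Y(z)$ contribute at least
$(|B|+|E|)/2\geq|B|$ to $\sum_i d_i$. The indices outside $Y(z)$ are
all good, and there are at least $n-|B|$ of them. So
$\sum_i d_i\geq n$, which proves~(\ref{red}).
\end{IEEEproof}

\begin{ex}
Let $n=6$, $k=2$ and $n_1=n_2=3$. Lemma~\ref{lcode} gives $N\geq 8$.
These are the parameters of two independent squarings in a cubic
field, for which Example~\ref{excubic} uses eight products.
\end{ex}

\section{Construction of Optimal Squaring Algorithms}
\label{optimal}

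We first prove the lower bound. It holds over every field of
characteristic other than 2, and it allows divisions.

\begin{theo}
\label{tlower}
Let $A=A_1\times\cdots\times A_k$ with $A_j=F[x]/(P_j)$, where $P_j$
has degree $n_j\geq 1$ and is a power of an irreducible polynomial
$Q_j$. The $Q_j$ need not be distinct. Then
\begin{equation}
\label{formula}
S(A)\geq\sum_{j=1}^k\left\lfloor\frac{3n_j-1}{2}\right\rfloor.
\end{equation}
\end{theo}

\begin{IEEEproof}
A program over $F$ is also a program over the rational function field
$F(\xi)$, and every $Q_j$ stays irreducible over $F(\xi)$. So we may
assume that $F$ is infinite. Then there is a quadratic
algorithm~(\ref{quad}) of length $N=S(A)$. Polarizing it, we obtain,
for all $a,a'\in A$,
\begin{equation}
\label{polar}
2aa'=\sum_{i=1}^N\bigl(u_i(a)v_i(a')+u_i(a')v_i(a)\bigr)w_i.
\end{equation}

For a linear form $\lambda$ on $A$, put
\[
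z(\lambda)=(\lambda(w_1),\ldots,\lambda(w_N)).
\]
Taking $a'=1$ in~(\ref{polar}) shows that the $w_i$ span $A$. Hence
$\lambda\mapsto z(\lambda)$ is injective, and its image $Z$ is a code
of dimension $n=\sum_j n_j$. Applying $\lambda$ to~(\ref{polar}), we
see that the bilinear form $(a,a')\mapsto\lambda(aa')$ has rank at most
$2\wt(z(\lambda))$.

Let $\varepsilon_j\in A_j$ be the class of $P_j/Q_j$. It is nonzero,
and it lies in every nonzero ideal of $A_j$. Define a nonzero linear
form $p_j$ on $Z$ by $p_j(z(\lambda))=\lambda(\varepsilon_j)$. For each
nonzero $a\in A_j$ there is an $a'\in A_j$ with $aa'=\varepsilon_j$.
Thus, if $\lambda(\varepsilon_j)\neq 0$, the form $\lambda(aa')$ is
nondegenerate on $A_j$. Distinct factors of $A$ are orthogonal for this
form, so its rank is at least the sum of the $n_j$ with
$\lambda(\varepsilon_j)\neq 0$.

The two estimates of the rank give~(\ref{hyp}). By Lemma~\ref{lcode},
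$N\geq\sum_j\bigl(n_j+\lfloor (n_j-1)/2\rfloor\bigr)$, which
is~(\ref{formula}).
\end{IEEEproof}

Our main result is that this bound is attained.

\begin{theo}
\label{texact}
Let $A$ be as in Theorem~\ref{tlower}, and suppose that either
\begin{enumerate}
\item $F=\Fq$, with $q$ odd and $q\geq 4\max_j n_j-3$, or
\item $F$ is infinite and the group $F^*/(F^*)^2$ is finite.
\end{enumerate}
Then
\[
S(A)=\sum_{j=1}^k\left\lfloor\frac{3n_j-1}{2}\right\rfloor,
\]
and there is a quadratic algorithm of this length.
\end{theo}

\begin{IEEEproof}
We square in each factor separately. By Lemma~\ref{lalg} and
Theorem~\ref{tlower}, it suffices to satisfy~(\ref{points}) for
$P=P_j$ and $n=n_j$. Note that $P$ has at most one root in $F$.

In the first case, let $\nu$ be a nonsquare in $\Fq$. For each
$t\in\Fq$, at least one of $P(t)$ and $\nu P(t)$ is a square, possibly
zero. So, for some $c\in\{1,\nu\}$, the value $cP(t)$ is a square at
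no fewer than $(q+1)/2\geq 2n-1$ points. Choose $2n-1$ of them, and if
a root of $P$ is among them, list it last. Since
$\lfloor n/2\rfloor\leq 2n-2$, condition~(\ref{points}) holds.

In the second case, some coset of $(F^*)^2$ contains $P(t)$ for
infinitely many $t$. Take $c$ in this coset, and any $2n-1$ of these
points.
\end{IEEEproof}

By the Chinese remainder theorem, Theorem~\ref{texact} applies to
$F[x]/(P)$ for any nonconstant $P$, with $P_1,\ldots,P_k$ the pairwise
coprime prime-power factors of $P$. Its second case includes
$\mathbb{R}$, $\mathbb{C}$ and $\mathbb{Q}_p$. As repeated factors are
allowed, the theorem also shows that nothing is gained by performing
several independent squarings together.

The rank argument gives two more facts when $A$ is a field, since
$\lambda(aa')$ then has rank $n$ for every $\lambda\neq 0$. First, if
every product in~(\ref{quad}) is a square, then $Z$ has minimum
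distance at least $n$, and the Singleton bound gives $N\geq 2n-1$. The
saving therefore requires products of distinct factors. Second, a
quadratic algorithm of length $\lfloor (3n-1)/2\rfloor$ yields an MDS
code of dimension $n$ and distance $\lceil n/2\rceil$. For $n\geq 5$,
puncturing gives an $[n+2,n,3]$ code, which over $\Fq$ forces
$q\geq n+1$. So such algorithms need a field of size linear in $n$.

Next we modify the construction to handle degrees that are large
compared with $q$. Following the method of Chudnovsky and
Chudnovsky~\cite{cc}, we interpolate on a curve. Curves are smooth,
projective and geometrically irreducible, and $\cL(G)$ denotes the
Riemann--Roch space of a divisor $G$.

\begin{theo}
\label{tcurve}
Let $q$ be odd and $n\geq 2$. Suppose that a curve of genus $g$ over
$\Fq$ has a place $\fp$ of degree $n$ and at least $4n+8g-3$ rational
points. Then, over $\Fq$,
\[
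S(\Fqn)\leq\left\lfloor\frac{3n+7g-1}{2}\right\rfloor.
\]
\end{theo}

\begin{IEEEproof}
Identify $\Fqn$ with the residue field of $\fp$. Choose divisors $G$
and $H$ with
\[
\deg G=n+2g-1,\qquad \deg H=\left\lfloor\frac{n+3g-2}{2}\right\rfloor.
\]
By weak approximation, we may take their supports to avoid $\fp$ and
all rational points. Since $\deg(G-\fp)=2g-1$, the Riemann--Roch
theorem gives $\dim\cL(G)-\dim\cL(G-\fp)=n$. Hence evaluation at $\fp$
maps $\cL(G)$ onto $\Fqn$. We fix a linear right inverse and use it to
represent the input by a function $a\in\cL(G)$.

The divisor $2G-2H-\fp$ has degree $g$ or $g+1$, so there is a nonzero
$f\in\cL(2G-2H-\fp)$. This function takes the role of $cP$. It vanishes
at $\fp$ and is regular at every rational point. It vanishes at no more
than $g+1$ rational points, because
$\operatorname{div}(f)+2G-2H-\fp$ is effective of degree at most $g+1$.
After multiplying $f$ by a nonsquare if necessary, its value is a
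square at half of the rational points or more. So there is a set $T$ of
$2n+4g-1$ rational points, with $f(t)=y_t^2$ and $y_t\in\Fq$ for all
$t\in T$.

Let $T'=\{t\in T:y_t\neq 0\}$. We have $|T'|\geq 2n+3g-2>\deg H$, so
evaluation on $T'$ is injective on $\cL(H)$. Choose $I\subseteq T'$
such that evaluation on $I$ is an isomorphism from $\cL(H)$ to
$\Fq^I$. Then
\[
|I|=\dim\cL(H)\geq\deg H+1-g=\left\lfloor\frac{n+g}{2}\right\rfloor.
\]

Let $b\in\cL(H)$ be the function with $y_tb(t)=a(t)$ for all $t\in I$.
It depends linearly on $a$. Put $r=a^2-fb^2$. Since
$fb^2\in\cL(2G-\fp)$, we have $r\in\cL(2G)$ and $r(\fp)=a(\fp)^2$. As
$|T|>\deg 2G$, evaluation on $T$ is injective on $\cL(2G)$. Therefore
$r(\fp)$ is a fixed linear function of the values
\[
r(t)=\bigl(a(t)-y_tb(t)\bigr)\bigl(a(t)+y_tb(t)\bigr),\qquad t\in T.
\]
Those with $t\in I$ are zero. The others form a quadratic algorithm of
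length at most
\[
2n+4g-1-\left\lfloor\frac{n+g}{2}\right\rfloor
=\left\lfloor\frac{3n+7g-1}{2}\right\rfloor,
\]
as claimed.
\end{IEEEproof}

\begin{theo}
\label{tuniform}
There are absolute constants $q_0$ and $C$ such that, for every odd
prime power $q\geq q_0$ and every $n\geq 1$, the squaring complexity of
$\Fqn$ over $\Fq$ satisfies
\[
\left\lfloor\frac{3n-1}{2}\right\rfloor\leq S(\Fqn)\leq
\left(\frac32+\frac{C}{\log q}\right)n.
\]
\end{theo}

\begin{IEEEproof}
The lower bound is Theorem~\ref{tlower}. For the upper bound, by
Theorem~\ref{texact} we may assume that $q<4n-3$.

We use two published results. First, there is an absolute constant
$d>0$ such that, for all $q$ and $g$, some curve of genus $g$ over
$\Fq$ has at least $dg\log q$ rational points~\cite{ehkpwz}. Second, a
curve of genus $g$ over $\Fq$ has a place of degree $n$ whenever
$2g+1\leq q^{(n-1)/2}(q^{1/2}-1)$~\cite[Corollary 5.2.10]{sti}.

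Put $\kappa=d\log q$, and choose $q_0\geq 9$ so that $\kappa\geq 12$
for $q\geq q_0$. Let $g=\lceil 4n/(\kappa-8)\rceil$, so that $g\leq n$.
The first result gives a curve of genus $g$ with at least
$\kappa g\geq 4n+8g$ rational points. Since $n\geq 2$, we have
$2g+1\leq 2n+1\leq 2\cdot 3^{n-1}$, and the second result gives a place
of degree $n$. By Theorem~\ref{tcurve} and the inequality $q<4n$,
\[
S(\Fqn)\leq\frac{3n}{2}+\frac{14n}{\kappa-8}+\frac72
\leq\left(\frac32+\frac{42}{\kappa}+\frac{14}{q}\right)n.
\]
Hence we may take $C=42/d+14$.
\end{IEEEproof}

\section{Conclusion}

We have determined the nonscalar complexity of squaring modulo any
polynomial, over sufficiently large finite fields of odd order and over
infinite fields with finitely many square classes. Each prime-power
factor of degree $n$ costs $\lfloor (3n-1)/2\rfloor$ operations,
compared with $2n-1$ for multiplication. These counts ignore linear
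operations, and we make no claim about running times.

Over $\mathbb{Q}$ the lower bound still holds, but our algorithm needs
many rational points on a curve $y^2=cP(x)$. We do not know whether the
bound is attained by every number field.

Among related results, Kalorkoti~\cite{kal} studied the nonscalar
complexity of inverting power series and its relation to squaring. For
the modulus $x^n$, the upper bound in Theorem~\ref{texact} is not new:
it follows from the familiar identity
$(u+x^hv)^2\equiv u(u+2x^hv) \pmod{x^n}$, where $h=\lceil n/2\rceil$
and $\deg u<h$. Chung and Hasan~\cite{ch} used products of distinct
factors to reduce the linear work in squaring a polynomial, where
$2n-1$ products remain necessary. Granger and Scott~\cite{gs} and
Karabina~\cite{kar} obtained faster formulas for inputs restricted to
cyclotomic subgroups of certain extension fields.

\end{document}
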